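# Short proofs for distributed and cascade source coding with a side-information vending machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmadi and Simeone gave rate regions for distributed and cascade source coding in which the decoder controls its side information. We give a short, self-contained proof of their results. Every direct part follows from one operation: run rejection sampling and send the stopping time modulo an integer. Every converse is an application of the chain rule. Two of the five original propositions are false as printed. We give counterexamples and prove corrected versions.

## 1. Introduction

Permuter and Weissman [1] introduced source coding with a side-information "vending machine". Ahmadi and Simeone [2] extended it to two networks. Their results are five propositions: two inner bounds for distributed coding, two special cases with matching converses, and the exact region for a cascade. We treat all five as one theorem, following the statements and numbering of the arXiv version.

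### Previous proofs

The direct parts in [2] are sketches. They rely on typicality, the covering and packing lemmas, the Wyner–Ziv theorem, the Berger–Tung theorem [3], and Gastpar's extension of it [4]. The converses fill three appendices. The longest, which extends Berger and Yeung [5], derives each of three bounds separately and then uses d-separation and convexity. The cascade result extends Chia and Weissman [6], and the sequel [7] uses the same coding methods. I know of no later simplification of these proofs.

The simplest general alternatives to typicality that I know are based on exact sampling.

- Braverman and Rao [8] combine rejection sampling with random hash functions and interaction.
- Li and Anantharam [9] use the Poisson matching lemma, which Liu and Li [10] extend to networks.
- Phan and Khisti [11] use ensemble rejection sampling with a hash and a batch index.

These tools address only direct parts.

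### What is new

1. **One elementary coding step.** Lemma 1 is a stripped-down form of the sampler in [8]. The message is the stopping time modulo $L$, and the false-match estimate is the mean of a geometric variable. No hash, interaction or Poisson process is needed. A relay just sends another residue of the same integer. We do not seek the sharper one-shot bounds of [9]–[11].
2. **Short converses.** Treating the channel noise as part of the source reduces each causal rate bound to one line. The three bounds of Proposition 4 come from a single expansion of one entropy. This also shows that its time-sharing variable is unnecessary.
3. **Corrections.** Propositions 1, 2 and 5 are proved as printed, including the cardinality bounds. Proposition 4 omits an argument of the decoding function, evidently a misprint. Proposition 3 has a substantive error. Section 6 shows that both corrections are necessary; it is not part of the proof.

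The proof uses only basic entropy identities and inequalities, Fano's inequality, the weak law of large numbers, linear algebra and compactness.

Several ideas are borrowed. Exact sampling replaces the Markov lemma as in [9]. Decoding and re-encoding at the relay is as in [12]. The "message and past" auxiliary variable comes from [13]. Functional representation of a channel and the support argument of Lemma 2 are standard [14].

## 2. Model and theorem

All alphabets are finite and logarithms are binary. Write $X=(X_1,X_2)$. Bold letters denote sequences of length $n$, such as $\mathbf X=(X(1),\dots,X(n))$. The source $\mathbf X$ is i.i.d. with law $p(x)$. A message of rate $R$ takes at most $2^{nR}$ values.

* **Distributed network.** Node $j\in\{1,2\}$ sees $\mathbf X_j$ and sends $M_j$ at rate $R_j$ to Node 3. Node 3 outputs $\hat{\mathbf X}_1$ and $\hat{\mathbf X}_2$.
* **Cascade network.** Node 1 sees $\mathbf X$ and sends $M_{12}$ at rate $R_{12}$ to Node 2. Node 2 also sees $\mathbf X_2$. It outputs $\hat{\mathbf X}_1$ and sends $M_{23}$ at rate $R_{23}$ to Node 3, which outputs $\hat{\mathbf X}_2$.

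In both networks, Node 3 chooses actions $\mathbf A$ as a function of the messages it receives. It then observes the output $\mathbf Y$ of a memoryless channel $p(y|a,x)$. Its outputs are functions of its messages and $\mathbf Y$. In the *causal* case, its outputs at time $i$ may use only $Y(1),\dots,Y(i)$ from $\mathbf Y$.

For a bounded cost $\Lambda$ and bounded distortions $d_1,d_2$, the constraints are
$$
\mathbb E\,\Lambda(A)\le\Gamma,\qquad \mathbb E\,d_j(X,Y,\hat X_j)\le D_j\quad(j=1,2).\tag{1}
$$
A rate pair is achievable if, for every $\epsilon>0$ and all large $n$, some deterministic code satisfies the time averages of (1) up to $\epsilon$. The *region* is the closure of the set of achievable pairs.

In each part below, we take the union over all indicated laws and functions that satisfy (1). The variable $Q$ is independent of $X$, and $Y$ is generated from $(A,X)$ by the channel.

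**Theorem.**

**Part 1 (distributed, non-causal).** Take $p(q)$ and kernels $p(v_1,u_1|x_1,q)\,p(v_2,u_2|x_2,q)$. Put $V=(V_1,V_2)$. Let $A$ be a function of $(V,Q)$, and let $\hat X_1,\hat X_2$ be functions of $(U_1,U_2,Y,Q)$. The region contains all pairs with
$$
\begin{aligned}
R_1&\ge b_1:=I(X_1;V_1|V_2,Q)+I(X_1;U_1|V,U_2,Y,Q),\\
R_2&\ge b_2:=I(X_2;V_2|V_1,Q)+I(X_2;U_2|V,U_1,Y,Q),\\
R_1+R_2&\ge b_{12}:=I(X;V|Q)+I(X;U_1,U_2|V,Y,Q).
\end{aligned}
$$
It suffices to take $|\mathcal V_j|\le|\mathcal X_j|+5$ and $|\mathcal U_j|\le|\mathcal X_j||\mathcal V_j|+5$.

**Part 2 (distributed, causal).** Take $p(q)$ and kernels $p(u_1|x_1,q)\,p(u_2|x_2,q)$. Let $A$ be a function of $(U_1,U_2,Q)$, and let $\hat X_1,\hat X_2$ be functions of $(U_1,U_2,Y,Q)$. The region contains all pairs with
$$
R_1\ge I(X_1;U_1|U_2,Q),\quad R_2\ge I(X_2;U_2|U_1,Q),\quad R_1+R_2\ge I(X;U_1,U_2|Q).
$$
It suffices to take $|\mathcal U_j|\le|\mathcal X_j|+5$.

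**Part 3 (distributed, causal, degraded sources; corrected).** Suppose $X_2$ is a function of $X_1$. Take kernels $p(w|x_2)\,p(u|x_1,w)$. Let $A$ be a function of $(U,W)$, and let $\hat X_1,\hat X_2$ be functions of $(U,W,Y)$. The region consists exactly of the pairs with
$$
R_1\ge I(X_1;U|W),\qquad R_2\ge I(X_2;W).
$$
It suffices to take $|\mathcal W|\le|\mathcal X_2|+4$ and $|\mathcal U|\le|\mathcal X_1||\mathcal W|+4$.

**Part 4 (distributed, non-causal, one lossless source; corrected).** Suppose $\mathbf A$ may depend only on $M_1$, $d_2$ is Hamming distortion on $X_2$, and $D_2=0$. Take $p(q)$ and a kernel $p(a,u|x_1,q)$. Let $\hat X_1$ be a function of $(U,X_2,Y,Q)$, and let $\hat X_2=X_2$. Put
$$
\rho=I(X_1;A|Q)+I(X_1;U|A,X_2,Y,Q).
$$
The region consists exactly of the pairs with
$$
R_1\ge\rho,\qquad R_2\ge H(X_2|A,Y,U,Q),\qquad R_1+R_2\ge\rho+H(X_2|A,Y,Q).
$$
It suffices to take $Q$ constant and $|\mathcal U|\le|\mathcal X_1||\mathcal A|+3$.

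**Part 5 (cascade, causal).** Take a kernel $p(a,u,\hat x_1|x)$, and let $\hat X_2$ be a function of $(U,Y)$. The region consists exactly of the pairs with
$$
R_{12}\ge I(X_1;U,A,\hat X_1|X_2),\qquad R_{23}\ge I(X;U,A).
$$
It suffices to take $|\mathcal U|\le|\mathcal X_1||\mathcal X_2|+4$.

Throughout the proof we draw the channel noise in advance. Let $N(1),\dots,N(n)$ be i.i.d. random tables, independent of $\mathbf X$, whose $(a,x)$ entry has law $p(\cdot|a,x)$. Let $Y(i)$ be the $(A(i),X(i))$ entry of $N(i)$.

## 3. Achievability

### The coding step

Let $U-B-S$ be a Markov chain, and let $(\mathbf B,\mathbf S)$ consist of $n$ i.i.d. copies of $(B,S)$. Write $p(\mathbf u|\mathbf b)$ and $p(\mathbf u|\mathbf s)$ for the product conditional laws.

Independently of $(\mathbf B,\mathbf S)$, throw public i.i.d. *darts* $(\mathbf u_k,t_k)$, $k\ge1$, uniformly on the board $\mathcal U^n\times[0,1]$. To **draw $U$ from $B$** means to set
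$$
K=\min\{k:t_k<p(\mathbf u_k|\mathbf B)\},\qquad \mathbf U=\mathbf u_K.
$$

**Lemma 1.**

(a) Given $(\mathbf B,\mathbf S)$, the sequence $\mathbf U$ has law exactly $p(\cdot|\mathbf B)$.

(b) Let $R>H(U|S)-H(U|B)$ and $L=\lceil2^{nR}\rceil$. Then $K$ can be recovered from $\mathbf S$, the darts and $K\bmod L$, with error probability tending to $0$.

*Proof.* Choose $r$ with $H(U|S)-H(U|B)<r<R$. For fixed $(\mathbf B,\mathbf S)$, consider the sets
$$
E=\{(\mathbf u,t):t<p(\mathbf u|\mathbf B)\},\qquad F=\{(\mathbf u,t):t<2^{nr}p(\mathbf u|\mathbf S)\}.
$$
The set $E$ has area $1$, and $F$ has area at most $2^{nr}$. The board has area $m=|\mathcal U|^n$, and we may assume $m>1$. Dart $K$ is the first to land in $E$, so it is uniform on $E$. This proves (a).

The receiver outputs the first $k\equiv K\pmod L$ whose dart lies in $F$. It can fail in two ways.

*Dart $K$ misses $F$.* This requires $\frac1n\log\frac{p(\mathbf U|\mathbf B)}{p(\mathbf U|\mathbf S)}>r$. By (a), the left side is an average of i.i.d. terms with mean $H(U|S)-H(U|B)<r$. So the probability tends to $0$.

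*An earlier dart with the same residue hits $F$.* Given $(\mathbf B,\mathbf S,K)$, there are at most $(K-1)/L$ such darts, and each is uniform on the complement of $E$. Since $K$ is geometric with mean $m$, the probability is at most
$$
\frac{\mathbb E[K-1]}{L}\cdot\frac{2^{nr}}{m-1}=\frac{2^{nr}}L\to0.\qquad\square
$$

Thus any node that knows $K$ can **pass** it, and hence $\mathbf U$, to a node holding $\mathbf S$. The *price* in rate is
$$
H(U|S)-H(U|B)=I(B;U|S).
$$

### From steps to codes

Each scheme below is a fixed finite list of draws and passes. Each draw uses fresh darts, and its $B$ and $S$ consist of variables generated before it. The sequence $\mathbf Q$, when present, is public and i.i.d. Actions and outputs are computed letter by letter.

Consider the *ideal run*, in which every receiver is handed the correct index. By Lemma 1(a) and induction, all its sequences are jointly i.i.d. with the intended single-letter law. Give the real run the same source, noise and public randomness, with a default value wherever a search is undefined. The two runs agree unless one of the finitely many decoders fails in the ideal run. By Lemma 1(b), this has probability $o(1)$ at any rates above the prices.

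By the law of large numbers, the three empirical averages in (1) therefore meet their bounds simultaneously, up to $\epsilon$, with probability $1-o(1)$. Fix a value of the public randomness for which this probability is at least as large. The resulting code is deterministic. Since cost and distortions are bounded, it satisfies (1) up to $\epsilon+o(1)$.

It remains to list the steps and add the prices.

**Part 5.** Node 1 draws $W=(U,A)$ from $X$ and passes it to Node 2 at price $I(X_1;W|X_2)$. Node 2 passes it to Node 3, with $S$ constant, at price $I(X;W)$. Node 1 then draws $\hat X_1$ from $(X,W)$ and passes it to Node 2 at price $I(X_1;\hat X_1|W,X_2)$. The total on the first link is $I(X_1;W,\hat X_1|X_2)$. Node 3 uses $\mathbf Y$ only letter by letter, so the code is causal.

**Part 3.** Node 2 draws $W$ from $X_2$ and passes it to Node 3 at price $I(X_2;W)$. Node 1 knows $\mathbf X_2$ and the darts, so it also knows $\mathbf W$. It draws $U$ from $(X_1,W)$ and passes it at price $I(X_1;U|W)$. This code is also causal.

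**Part 1.** Perform the following four draws, passing each result to Node 3. After the second, Node 3 acts and observes $\mathbf Y$.

| Sender | Draws | From $B$ | Node 3 holds $S$ |
|---|---|---|---|
| 1 | $V_1$ | $X_1,Q$ | $Q$ |
| 2 | $V_2$ | $X_2,Q$ | $Q,V_1$ |
| 1 | $U_1$ | $X_1,V_1,Q$ | $Q,V,Y$ |
| 2 | $U_2$ | $X_2,V_2,Q$ | $Q,V,Y,U_1$ |

If Node $j$ draws a variable $T$, then $B$ is a function of $(X_j,S)$, and $T$ depends on earlier variables only through $B$. Its price is therefore $I(X_j;T|S)=I(X;T|S)$.

The first expression shows that Node 2 pays $b_2$. The second shows, by the chain rule, that the total is $b_{12}$. So $(b_{12}-b_2,b_2)$ is in the region, and by symmetry so is $(b_1,b_{12}-b_1)$. Splitting the block between the two codes gives the segment joining them.

Now let $(R_1,R_2)$ satisfy the three bounds. If $R_1\ge b_{12}-b_2$, it dominates the first endpoint. Otherwise it dominates the point $(R_1,b_{12}-R_1)$ of the segment.

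**Part 2.** Use the same argument with only the first two rows, and with $U_j$ in place of $V_j$. No pass uses $\mathbf Y$, so the code is causal.

**Part 4.** In Part 1, take $V_1=A$, $V_2$ constant, $U_1=U$ and $U_2=X_2$. The three bounds become those of Part 4, and the actions depend only on $M_1$.

## 4. Converses

Fix a code satisfying the time averages of (1) up to $\epsilon$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. In this section $X,A,Y,\hat X_j$ denote the letters at time $J$. They satisfy (1) up to $\epsilon$, and $X$ has law $p(x)$. We let $\epsilon\to0$ in Section 5.

Put $Z(i)=(X(i),N(i))$. These pairs are i.i.d. whatever the code does.

### Parts 3 and 5

Let $P=(J,Z(1),\dots,Z(J-1))$ be the past. Independence across time gives three facts:

* $P$ is independent of $X$;
* $(P,\mathbf X_2)$ is conditionally independent of $X$ given $X_2$;
* $N(J)$ is independent of $(P,\mathbf X)$.

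The action and the auxiliary variables below are functions of $(P,\mathbf X)$, as is $\hat X_1$ in the cascade. By the third fact, $Y$ has law $p(\cdot|A,X)$ given these variables and $X$, as required.

Together with $P$, the messages received by Node 3 determine $A$ and $Y(1),\dots,Y(J-1)$. By causality, adding $Y$ determines Node 3's outputs at time $J$.

For any functions $M,C$ of $\mathbf X$, the chain rule gives
$$
H(M)\ge I(\mathbf Z;M|C)=n\,I(Z(J);M|C,P)\ge n\,I(X;M|C,P).\tag{2}
$$

**Part 5.** Take $U=(M_{23},P)$. By (2) and the first two facts,
$$
\begin{aligned}
R_{23}&\ge I(X;M_{23}|P)=I(X;U)=I(X;U,A),\\
R_{12}&\ge I(X;M_{12}|\mathbf X_2,P)=I(X;M_{12},\mathbf X_2,P\,|\,X_2)\ge I(X_1;U,A,\hat X_1|X_2).
\end{aligned}
$$
The last step holds because $(M_{12},\mathbf X_2,P)$ determines $(U,A,\hat X_1)$.

**Part 3.** Take $W=(M_2,P)$ and $U=M_1$. The second fact gives $W-X_2-X_1$. Since $X$ is a function of $X_1$, the joint law has the required form. By (2),
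$$
R_2\ge I(X;M_2|P)=I(X_2;W),\qquad R_1\ge I(X;M_1|M_2,P)=I(X_1;U|W).
$$

### Part 4

Take $Q$ constant and
$$
U=\bigl(J,\ M_1,\ (X_2(i),Y(i))_{i\ne J}\bigr).
$$
Then $U$ determines $A$. Also, $(U,X_2,Y)$ is equivalent to $(J,M_1,\mathbf X_2,\mathbf Y)$, so it determines $M_2$ and $\hat X_1$.

Because the actions depend only on $M_1$, the variable $U$ is a function of $X_1$ and $(J,(Z(i))_{i\ne J})$. The latter is independent of $Z(J)$. Hence the joint law is $p(x)p(a,u|x_1)p(y|a,x)$, as required.

Let $\lambda=\frac1nH(\mathbf X_2|M_1,\mathbf Y)$. Expand it by the chain rule. Adding or dropping conditioning in each term gives
$$
H(X_2|A,Y,U)\le\lambda\le H(X_2|A,Y).\tag{3}
$$
Since $(M_1,M_2,\mathbf Y)$ determines $\hat{\mathbf X}_2$, Fano's inequality gives
$$
\lambda\le R_2+H(X_2|\hat X_2)\le R_2+\delta,\tag{4}
$$
where $\delta$ does not depend on $n$ and tends to $0$ with $\epsilon$.

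Now expand one entropy in two ways, using that $M_1$ and $\mathbf A$ are functions of $\mathbf X$:
$$
\begin{aligned}
n\bigl[H(X)+H(Y|A,X)\bigr]&=H(\mathbf X,\mathbf Y)\\
&=H(M_1)+H(\mathbf Y|M_1)+n\lambda+H(\mathbf X_1|M_1,\mathbf X_2,\mathbf Y)\\
&\le n\bigl[R_1+H(Y|A)+\lambda+H(X_1|U,A,X_2,Y)\bigr].
\end{aligned}
$$
We have $H(X)+H(Y|A,X)-H(Y|A)=I(X;A)+H(X|A,Y)$ and $I(X;A)=I(X_1;A)$. So the inequality rearranges to
$$
R_1+\lambda\ge\rho+H(X_2|A,Y).\tag{5}
$$
All three bounds follow:

* (5) and the upper bound in (3) give $R_1\ge\rho$.
* (4) and the lower bound in (3) give $R_2+\delta\ge H(X_2|A,Y,U)$.
* (4) and (5) give $R_1+R_2+\delta\ge\rho+H(X_2|A,Y)$.

## 5. Alphabet sizes and the limit

To *reweight* a variable $T$ is to change its probabilities within its support, keeping the conditional law of everything else given $T$.

**Lemma 2.** Suppose $f_1,\dots,f_k$ are affine functions on the set of reweightings of $T$ that preserve the law of a variable $B$. Then one such reweighting increases no $f_j$ and uses at most $|\mathcal B|+k-1$ values of $T$.

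*Proof.* Preserving the law of $B$ and the values $f_1,\dots,f_{k-1}$ imposes $|\mathcal B|+k-1$ homogeneous linear equations on the change of weights. If the support is larger than this, there is a nonzero solution. Its entries sum to zero, because the law of $B$ is preserved. Choose its sign so that $f_k$ does not increase, and move until some weight vanishes. Repeat. $\square$

Apply the lemma as follows, separately for each value of $Q$. The $f_j$ are the rate bounds and the expectations in (1). In Part 4, the cost and $d_2$ are unchanged automatically and are not counted.

| Part | $T$ | $B$ | $k$ |
|---|---|---|---|
| 1, first | $V_j$ | $X_j$ | 6 |
| 1, then | $U_j$ | $(X_j,V_j)$ | 6 |
| 2 | $U_j$ | $X_j$ | 6 |
| 3, first | $W$ | $X_2$ | 5 |
| 3, then | $U$ | $(X_1,W)$ | 5 |
| 4 | $U$ | $(X_1,A)$ | 4 |
| 5 | $U$ | $X$ | 5 |

Each reweighting multiplies the joint law by a factor $g(T)$ with $\mathbb E[g(T)|B]=1$. This factor is absorbed into the kernel that generates $T$, so the required factorization survives.

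The expectations are linear in the weights. For the rate bounds, write each mutual information as a difference of conditional entropies of source variables. Each entropy is either conditioned on $T$, and hence linear in its weights, or involves only variables whose joint law is unchanged. So the lemma applies and gives all the stated alphabet sizes.

In Parts 3–5, the kernels now range over a compact set, and there are finitely many action and output functions. All rate bounds and expectations are continuous in the kernels. Taking a convergent subsequence as $\epsilon\to0$ removes $\epsilon$ and $\delta$ from Section 4. The same compactness shows that the single-letter sets are closed, so they contain the closure of the achievable pairs. This completes the proof of the Theorem. $\blacksquare$

## 6. Why the two corrections are necessary

In both examples, $A$ and $Y$ are constant and the cost is zero.

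### Proposition 4 of [2]

The printed bound on $R_2$ contains an undefined variable $V$, which we read as $U$. In addition, the printed $\hat X_1$ is a function of $(U,Y,Q)$ only. It must be allowed to depend on $X_2$.

Let $X_1,X_2$ be uniform bits that differ with probability $1/4$, and use Hamming distortion. The rates $(0,1)$ achieve $D_1=1/4$ and $D_2=0$, by outputting $X_2$ twice.

In the single-letter region, $R_1=0$ forces $I(X_1;U|X_2,Q)=0$. Since the source has full support, $p(u|X_1=x,q)=p(u|X_2=x',q)$ for all $x,x'$. Thus $(U,Q)$ is independent of $X_1$, and the printed decoder has distortion $1/2$.

### Proposition 3 of [2]

This proposition claims that the inner bound of Part 2 is tight when $X_1=(G,X_2)$, with $G$ independent of $X_2$. Its proof does not verify the required product form $p(u_1|x_1,q)p(u_2|x_2,q)$.

Wagner, Kelly and Altuğ [15] showed that a common component of the sources can be used to beat the Berger–Tung bound; see also the account in [16]. Part 3 uses a description known to both encoders, as in [15] and in Kaspi and Berger [17]. Here is a small explicit counterexample to the printed claim.

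Let $X_2$ be uniform on $\{1,2,3,4\}$ and let $G$ be independent and uniform on $\{2,3\}$. The output $\hat X_1$ is a subset of $\{1,2,3,4\}$. Its distortion is $0$ if it contains $X_2$ and has size $G$, and is $1$ otherwise. Take $D_1=0$ and $d_2\equiv0$.

Let $W$ be a uniformly random element different from $X_2$. Let $U=\hat X_1$ be a uniformly random $G$-element set containing $X_2$ and avoiding $W$. Then $H(X_1|W)=\log6$ and $H(X_1|U,W)=\mathbb E\log G=\frac12\log6$. By Part 3, the region contains
$$
(R_1,R_2)=\bigl(\tfrac12\log6,\ \log\tfrac43\bigr).
$$

Suppose this pair satisfied the bounds of Part 2, and put $T=(Q,U_1,U_2)$. Zero distortion means that $T$ determines $G$ and confines $X_2$ to $G$ values. Hence $H(X_1|T)\le\frac12\log6$. The sum-rate bound gives $H(X_1|T)\ge3-R_1-R_2=\frac12\log6$. Equality holds, so:

$(*)$ Given any value of $T$, the variable $X_2$ is uniform on exactly $G$ values.

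The bound on $R_1$ now gives $H(X_1|Q,U_2)\le\log6$. Since $G$ is independent of $(X_2,Q,U_2)$, this says $H(X_2|Q,U_2)\le\log3$. The same independence and $(*)$ give
$$
p(x_2|q,u_2)=p(x_2|q,u_2,G=3)\le\tfrac13.
$$
Together these force each $p(\cdot|q,u_2)$ to be uniform on three values.

Fix $q$ of positive probability. Each possible $u_2$ excludes exactly one value $w$ of $X_2$. Every $w$ is excluded by some $u_2$, since otherwise $\Pr[X_2=w|q]$ would be $1/3$ rather than $1/4$.

Choose $u_1$ for which the set $\Omega=\{x:p(u_1|X_1=(2,x),q)>0\}$ is nonempty. Suppose $u_2$ excludes $w$. By the product form, the values of $X_2$ compatible with $(q,u_1,u_2)$ and $G=2$ are exactly $\Omega\setminus\{w\}$. So $(*)$ gives
$$
|\Omega\setminus\{w\}|\in\{0,2\}\qquad\text{for every }w.
$$
Taking $w\in\Omega$ shows that $|\Omega|$ is $1$ or $3$. Taking $w\notin\Omega$ then shows that $|\Omega|=2$, a contradiction. $\square$
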